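\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\Gammae}{\Gamma_{\!e}}

\begin{document}

\title{A chiral S-duality for elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{GHW}, Garc\'ia-Etxebarria, Heidenreich and Wrase conjectured that
two elliptic hypergeometric integrals, attached to the groups
$SO(N-4)\times SU(N)$ and $Sp(N+1)\times SU(N-3)$, are equal for odd $N$.
The integrals are the superconformal indices of the S-dual chiral gauge
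theories of the $\C^3/\Z_3$ orientifold.  We prove the conjecture for every
odd $N\ge7$ (the range in which the integrals can be taken over the unit
torus) and all values of the parameters.  The proof compares the two sides
in the limit of large rank, by means of a theta function identity coming
from a flop, and then returns to finite rank using tropical estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

Dolan and Osborn \cite{DO} observed that the transformations of elliptic
hypergeometric integrals proved by Rains \cite{RainsT} express the equality
of the superconformal indices of Seiberg dual gauge theories.  In
\cite{GHW}, Garc\'ia-Etxebarria, Heidenreich and Wrase proposed a duality
of a different kind: a chiral ${\cal N}=1$ analogue of Montonen--Olive
duality, relating theories with gauge groups $SO(N-4)\times SU(N)$ and
$Sp(N+1)\times SU(N-3)$.  They tested the equality of the indices by series
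expansion, and left it as a conjecture \cite[\S4 and App.~G]{GHW}.  It is
the basic member of a large family of conjectures \cite{GH}.  The unitary
factor carries three two-index tensors on each side, and as far as we know
the identity has not been derived from the known transformations for any
$N\ge7$.  The closest results concern nonchiral S-dualities: van de Bult's
$W(F_4)$ symmetry \cite{vdB}, its multivariate form due to Rains
\cite[Thm.~3.22]{RainsK}, and the proof by Huang, Ren and Wang \cite{HRW}
of Montonen--Olive duality for the Schur specialization of the index.  Here
we prove the conjecture of \cite{GHW} for all odd $N\ge7$, with no
specialization of the parameters; see Theorem \ref{thm:main}.

In \cite{RainsL}, Rains obtained simpler identities as limits of elliptic
ones, controlling the integrands by piecewise quadratic inequalities.  We
use tools of the same sort in the opposite direction: we prove the identity
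in a limit, and then show that the limit loses no information.  We treat
only $\C^3/\Z_3$, and make no claim about the other orientifolds of
\cite{GH}.

Section 2 defines the two integrals, together with an auxiliary nonchiral
integral, and writes each as its value at infinite rank times a sum of
corrections.  For unitary groups this expansion is due to Murthy
\cite{Murthy}.

Section 3 extracts from the corrections a sequence of integrals which do
not depend on the rank.  These are the ``giant graviton'' terms of Imamura
\cite{Imamura} and Gaiotto and Lee \cite{GL}; expansions of this kind were
proposed for several orbifolds and orientifolds in \cite{FIMMY}, and their
relation to Murthy's expansion was studied by Eniceicu \cite{Eniceicu}.

Section 4 shows that the auxiliary integral is invariant under triality.
Its residues are equivariant elliptic genera, and triality acts on the
underlying varieties by a flop.

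Section 5 contains the central observation.  The giant graviton terms of
the auxiliary integral and those of the two chiral integrals have residues
built from the \emph{same} three finite sums of theta quotients, evaluated
at different points.  Triality forces a linear relation between the sums,
and that relation is exactly what the chiral duality requires.

Finally, Section 6 returns to finite rank.  The giant graviton series
cannot simply be resummed, as it is not absolutely convergent in the chiral
case.  We instead expand the corrections in exponential functions of the
rank, and use two inequalities to show that nothing is left over.

\subsubsection*{Conventions}
We write $(z;q)=\prod_{i\ge0}(1-q^iz)$, $\theta(z;q)=(z;q)(q/z;q)$ and
\[
\Gammae(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},
\]
with multiple arguments denoting products.  The parameters always satisfy
\[
t_1t_2t_3=pq,\qquad\text{and we set}\quad t=t_1,\quad \tau=1/t_1.
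\]
The group $Sp(N)$ consists of $N\times N$ matrices.

An \emph{alphabet} $X$ is an integer combination of monomials; roots of
unity count as monomials, and are bracketed when necessary.  We obtain
$\bar X$ by inverting, and $\psi^2X$ by squaring, every monomial, so that
$S^2X=(X^2+\psi^2X)/2$ and $\Lambda^2X=(X^2-\psi^2X)/2$.  The symbols
$\det X$, $\Gammae(X)$ and $\theta(X;q)$ denote products over $X$, and
\[
\Omega\Bigl[\sum n_mm\Bigr]=\prod_{m\ne1}(1-m)^{-n_m}.
\]
Denominators $1\pm m$ in an alphabet are expanded in powers of $m$.  If $K$
is a compact group with adjoint character $\mathfrak k$, then $\int_K$ is
the Haar average, and
\[
\oint_KF\,\Omega[E]:=\int_KF\,\Omega[E+\mathfrak k].
\]
For connected $K$, this is the average of $F\,\Omega[E]$ over a maximal
torus, divided by the order of the Weyl group.

\section{The integrals and their finite rank corrections}

Let $M=N-3\ge4$ be even, let $\epsilon=\pm1$, and put
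\[
G^+=Sp(M+4)\times SU(M),\qquad G^-=SO(M-1)\times SU(M+3).
\]
Let $N_0$ and $N_1=N_2$ be the sizes of the two factors of $G^\epsilon$.
Let $X_0$ be the alphabet of eigenvalues of the first factor, let $X_1$ be
$(pq)^{\epsilon/N_1}$ times that of the second, and let $X_2=\bar X_1$.
With
\[
\g(X):=(X^2+\epsilon\psi^2X)/2,
\]
the indices of the theories of \cite{GHW} are
\[
I^\epsilon_M:=\frac{(p;p)^r(q;q)^r}{|W|}\int
\frac{\prod_{1\le i\le3}\Gammae(t_iX_0X_2)\,\Gammae(t_i\,\g(X_1))}
     {\prod_\alpha\Gammae(z^\alpha)}\,dz.
\]
Here $r$ is the rank of $G^\epsilon$, $W$ is its Weyl group, $\alpha$ runs
over its roots, and $dz$ is the Haar probability measure on a maximal torus.

\begin{thm}\label{thm:main}
Let $M\ge4$ be even, and suppose that $0<|p|,|q|<1$, $t_1t_2t_3=pq$, and
$|t_i|<|pq|^{2/(M+3)}$ for all $i$.  Then $I^+_M=I^-_M$.
\end{thm}

The domain is nonempty, so the identity also holds for the meromorphic
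continuations.  The proof is completed in Section 6.  Along the way we need
the following integral on $Sp(M)$, $M=2n$, with eigenvalues $X$:
\[
J_M:=\frac{(p;p)^n(q;q)^n}{2^nn!}\int
\frac{\Gammae(t_1\Lambda^2X,t_2\Lambda^2X,t_3S^2X)
      \prod_{1\le a\le4}\Gammae(\sqrt{t_1t_2}\,m_a^{\pm1}X)}
     {\prod_\alpha\Gammae(z^\alpha)}\,dz.
\]

To treat these together, we give monomials \emph{colours} in $\Z/3$.  In
the case of $I^\epsilon$, each $t_i$ has colour 1, $p$ and $q$ have colour
0, and $X_c$ has colour $c$; we put $X=X_0+X_1+X_2$.  Square roots have
well-defined colours, since 2 is invertible modulo 3.  A subscript $c$ on
an alphabet denotes its part of colour $c$, and $\Omega_0[E]:=\Omega[E_0]$.
In the case of $J$, everything has colour 0, $N_0=M$ and $\epsilon=1$.  Set
\[
\kappa=\frac{(1-p)(1-q)}{(1-t_1)(1-t_2)(1-t_3)},
\]
and
\begin{align*}
\kappa'&=\frac{(1+p)(1+q)}{(1+t_1)(1+t_2)(1+t_3)},&A&=0
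&&\text{for }I^\epsilon,\\
\kappa'&=\frac{(1+p)(1+q)}{(1-t_1)(1-t_2)(1+t_3)},&
A&=\frac{\sqrt{t_1t_2}\sum_a(m_a+1/m_a)}{(1-t_1)(1-t_2)}&&\text{for }J.
\end{align*}
Since $\Gammae(z)=\Omega[(z-pq/z)/(1-p)(1-q)]$, both
$(p;p)(q;q)I^\epsilon_M$ and $J_M$ are the Haar averages of
\begin{equation}\label{eq:f}
\Omega_0\Bigl[\g(X)-\frac{X^2}{2\kappa}
-\frac{\epsilon\kappa'}{2\psi^2\kappa}\psi^2X+\frac A\kappa X\Bigr].
\end{equation}

Regard the power sums $p_k(X_c)$, $k>0$, as independent variables, and let
$\E$ be the normalized formal Gaussian integral with weight
$\Omega_0[-\g(X)]$.  Equivalently, $\E\,\Omega_0[-BX]=\Omega_0[\g(B)]$ for
every coloured alphabet $B$.  For a set $U$ of variables, $j_c$ of them of
colour $c$, put
\[
\omega(U)=\prod_c\prod_{u\in U_c}\frac{(-u)^{N_c}}{\det X_c},
\]
where $\det X_0=1$ and $\det X_1=1/\det X_2=(pq)^\epsilon$.  Write
$\oint_{\bf j}$ for $\oint$ over $\prod_cU(j_c)$, with the eigenvalues $U$
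moved to a circle of radius slightly less than 1.  The next lemma is a form
of the Borodin--Okounkov formula \cite{BO}.

\begin{lem}\label{lem:BO}
For every polynomial $f$ in the power sums,
\[
\int_Gf[X]=\sum_{\bf j}\oint_{\bf j}\omega(U)\,\Omega_0[\g(-B)]\,\E f[X+B],
\qquad B=U-\bar U.
\]
\end{lem}

\begin{proof}
By homogeneity in $U$, only terms with $\sum j_c\le\deg f$ are nonzero.
The Taylor coefficients of $\Omega_0[-ZX]$, for $Z$ a large set of coloured
variables, span all polynomials, so we may take $f=\Omega_0[-ZX]$ and
$j_c\le|Z_c|$.  The integrand is then $\omega(U)\Omega_0[\g(Z-B)]$.  Its
only poles inside the contour are simple poles at $u\in Z_c$, and thus the
claim becomes
\[
\int_G\Omega_0[-ZX]=\sum_{U\subset Z}\omega(U)\,\Omega_0[\g(Z-U+\bar U)].
\]
This is the standard formula for averages of products of characteristic
polynomials \cite{CFKRS,BG}: the dual Cauchy identity expresses the average
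through characters of rectangular shape, and the right side is Weyl's
formula for these.  (On the $SU$ factor, one sums the formula for $U(N_1)$
over all powers of the determinant.)
\end{proof}

For each of the three integrals, define
\begin{equation}\label{eq:F}
F_j(M)=\sum_{j_0+j_1+j_2=j}\oint_{\bf j}\omega(U)\,\Omega_0[E],
\qquad
E=\tfrac12\kappa B^2-\tfrac\epsilon2\kappa'\psi^2B+AB,
\end{equation}
where $B=U-\bar U$.  We attach a superscript $\pm$ or $J$ when needed.

\begin{prop}\label{prop:murthy}
There are power series $I_\infty$, $J_\infty$ with constant term 1,
independent of $M$ and $\epsilon$, such that
\[
I^\epsilon_M=I_\infty\sum_{j\ge0}F_j^\epsilon(M),\qquad
J_M=J_\infty\sum_{j\ge0}F_j^J(M)
\]
as formal series in $t_1,t_2,t_3,q$.  Each monomial occurs in only finitely
many terms.
\end{prop}

\begin{proof}
Give each $t_i$ degree 1, and $p$, $q$ degree $3/2$.  Since $M\ge4$, every
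monomial in the bracket of \eqref{eq:f} has positive degree, even when the
factor $(pq)^{\epsilon/N_1}$ in $X_1$ is counted.  That factor can be
absorbed by rescaling $U_1$ and $U_2$, so Lemma \ref{lem:BO} applies degree
by degree to the function $f$ in \eqref{eq:f}.  Translating the Gaussian
integral and then completing the square gives
\[
\Omega_0[\g(-B)]\,\E f[X+B]=\E\bigl(f[X]\,\Omega_0[BX]\bigr)
=(\E f)\,\Omega_0[E].
\]
When $A=0$, negating all power sums shows that $\E f$ does not depend on
$\epsilon$.
\end{proof}

\section{Large rank limits}

We now expand in $t_2,t_3,p,q$, and find the behaviour of each coefficient
as $M\to\infty$.  The necessary residue calculus is packaged in the
following lemma, a standard consequence of local cohomology (compare
\cite{VdBergh}; sums over nilpotent orbits of this type go back to Heckman
and Opdam \cite{HO}).

\begin{lem}\label{lem:orbits}
Let $V$ be a representation of a compact group $K$, and suppose that the
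null cone of $V$ consists of finitely many $K_\C$-orbits.  Suppose that
each orbit contains a point $e$ with a cocharacter $\lambda$ such that
$\lambda(s)e=s^2e$, $\lambda$ commutes with a maximal compact subgroup
$L_e$ of the stabilizer, and $\lambda$ has weights $\le0$ on the normal
space to the orbit.  Then for any character $F$,
\[
\oint_KF\,\Omega[\tau V^*-\mathfrak k]
=\sum_e\oint_{l\in L_e}
\bigl(F\,\Omega[\tau V^*-\mathfrak k]\bigr)(\lambda(\tau^{1/2})l)
\]
as rational functions, the left side being computed for small $\tau$ and
the right side for large $\tau$.
\end{lem}

\begin{proof}
The left side is the Hilbert series of a module of covariants.  Its
expansion at $\tau=\infty$ is therefore the Euler characteristic of the
invariants in the local cohomology along the null cone.  Filter by orbits.
An orbit with normal space $N$, whose stabilizer has unipotent radical
$\mathfrak u$, contributes the $L_e$-average of
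\[
F\cdot(-1)^{\dim N}\det N\cdot\operatorname{Sym}N\cdot\Omega[-\mathfrak u^*]
=F\,\Omega[N^*-\mathfrak u^*],
\]
graded by the one-parameter group which fixes $e$.  With this grading,
$N^*-\mathfrak u^*=\tau V^*-\mathfrak k+\mathfrak l_e$.
\end{proof}

We use two cases.  The first is a product of unitary groups acting on
symmetric or alternating forms which respect a colouring.  The orbits are
then given by ranks, and $L_e$ is the unitary group of the kernel times the
isometry group of a complement.  The second is the isometry group of a
coloured orthogonal or symplectic space, acting on skew-adjoint operators
which shift colour by one (or, without colours, on symmetric matrices).
Here $\lambda$ comes from an $\mathfrak{sl}_2$-triple, the orbits are given
by the coloured multiplicity spaces of the Jordan blocks, and $L_e$ is the
product of their isometry groups.

Let $Y=Y_0+Y_1+Y_2$, $Y_2=\bar Y_1$, be the eigenvalues of
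\[
K^+=Sp(k_0)\times U(k_1)\quad\text{or}\quad K^-=O(k_0)\times U(k_1),
\]
and put $k=k_0+2k_1$.  Define
\begin{gather*}
\varpi^+(Y)=t^{2k_1}(\det Y_1)^4(pq)^{k_0-k_1},\qquad
\varpi^-(Y)=\frac{(-1)^kt^{3k/2}\det Y}{\varpi^+(Y)},\\
E^\epsilon(Y)=-\frac{(1-p)(1-q)(1-\tau)}{2(1-t_2)(1-t_3)}Y^2
-\epsilon\frac{(1+p)(1+q)(1-\tau)}{2(1+t_2)(1+t_3)}\psi^2Y,\\
E^J(Y)=-\frac{(1-p)(1-q)(1-\tau)}{2(1-t_2)(1-t_3)}Y^2
+\frac{(1+p)(1+q)(1+\tau)}{2(1-t_2)(1+t_3)}\psi^2Y,
\end{gather*}
and
\begin{align*}
H_k^\epsilon&=\sum_{k_0+2k_1=k}\oint_{K^\epsilon}
\varpi^\epsilon(Y)\,\Omega_0[E^\epsilon(Y)],\\
H_k^J&=\oint_{O(k)}\Omega[E^J(Y)]\prod_{1\le a\le4}\theta(\sqrt{t_2}\,m_aY;t_2).
\end{align*}
These converge when $\tau,t_2,t_3,p,q$ lie in the unit disc.  Their
coefficients with respect to $t_2,t_3,p,q$ are rational in $\tau$, and can
thus be re-expanded in powers of $t$.

\begin{prop}\label{prop:giants}
Fix an integer $K$, and consider the coefficient of a fixed monomial in
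$t_2,t_3,q$ (with $p$ eliminated).  For each of the three integrals, this
coefficient in
\[
t^{-KM/2}\Bigl(\sum_{j\le K}F_j(M)-\sum_{k\le K}t^{kM/2}H_k\Bigr)
\]
tends to 0 $t$-adically as $M\to\infty$.
\end{prop}

\begin{proof}
After expansion, the integrands in \eqref{eq:F} have the form
\[
\omega(U)\,\Omega_0\Bigl[\frac{B^2}{2(1-t)}
-\frac{\epsilon\,\psi^2B}{2(1\pm t)}\Bigr]f[B],
\]
with $f$ a polynomial in power sums, and the upper sign for $I^\epsilon$.
Shrink the common radius of the variables.  We meet poles only at
$|u|^2=|t|^n$, $n\ge1$.  They come from $\Omega_0[t^nS^2\bar U]$ in the
case of $J$, and in the case of $I^\epsilon$ when $\epsilon(-1)^n=1$;
otherwise they come from $\Omega_0[t^n\Lambda^2\bar U]$.  By the first case
of Lemma \ref{lem:orbits}, crossing this radius gives a sum of terms in
which some variables are set to $t^{n/2}Y^{(n)}$, with $Y^{(n)}$ integrated
over a coloured orthogonal (respectively symplectic) group, while the other
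variables continue inwards.  The variables left behind contribute
$(t^{1/2}-t^{-1/2})Y$ to $B$, where
\begin{equation}\label{eq:strings}
Y=\sum_n\bigl(t^{(n-1)/2}+t^{(n-3)/2}+\dots+t^{(1-n)/2}\bigr)Y^{(n)}.
\end{equation}
They are coupled to the remaining variables by
$\Omega_0[t^{-1/2}Y(\bar U-U)]$, whose poles have already been passed.  We
can thus continue until $|u|^2=|t|^{K+1/2}$.  Terms with a remaining
variable, or with $k=|Y|>K$, are then negligible because of the factor
$\prod u^M$.

In the other terms $B=(t^{1/2}-t^{-1/2})Y$, and substituting this in $E$
gives the integrands of $H_k$, apart from $\varpi^\epsilon$.  For $J$ we
have $\omega(U)=t^{kM/2}$.  For $I^\epsilon$, comparing the ranks of the
colour 1 parts and the determinants of the colour 0 parts gives
\[
j_1-j_2=k_1-k_0,\qquad(\det U_0)^2=t^{k_1}(\det Y_1)^2.
\]
Also $\prod_u(-u)=\pm t^{k/2}$, and for $\epsilon=-1$ the sign is
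$(-1)^k\det Y$, as $Y^{(n)}$ is then symplectic for even $n$.  Since
$N_0=N_1+4\epsilon$, we find $\omega(U)=t^{kM/2}\varpi^\epsilon(Y)$.

Finally, the alphabets \eqref{eq:strings} of size $k$ are precisely those
attached to nilpotent orbits in the second case of Lemma \ref{lem:orbits}.
That lemma sums their contributions to $t^{kM/2}H_k$.
\end{proof}

\section{Triality}

We will twice prove an identity of integrals by comparing residues.  That
this suffices is a consequence of the evaluation
\begin{equation}\label{eq:gust}
\oint_{Sp(2n)}\Omega\Bigl[\frac{t\Lambda^2X-S^2X+\sum_au_aX}{1-q}\Bigr]
=\prod_{0\le i<n}\frac{(t^{n+i-1}u_1u_2u_3u_4;q)}
{(t^{i+1};q)\prod_{a<b}(t^iu_au_b;q)}
\end{equation}
of Gustafson \cite{Gustafson}, together with the fact that inserting a
symmetric Laurent polynomial multiplies the integral by a \emph{rational}
function of $q,t,u_1,\dots,u_4$.  (Expand the polynomial in Koornwinder
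polynomials \cite{Koornwinder}.)  The residues themselves are computed as
follows.

\begin{lem}\label{lem:pinch}
Let $\Delta=F(z)\prod_i(1-c_iz^{\alpha_i})^{-1}$, where $F$ is holomorphic
on $(\C^*)^r$, the $\alpha_i$ lie in a finite subset of $\Z^r$, and
$\sum|c_i|<\infty$, everything depending holomorphically on parameters.
Continue the average of $\Delta$ over the unit torus from the region
$|c_i|<1$.  At a given value of the parameters, call $z$ \emph{pinched} if
the $\alpha_i$ with $c_iz^{\alpha_i}=1$ satisfy a nontrivial nonnegative
linear relation.  Suppose that each pinched point has exactly $r+1$ such
$\alpha_i$, spanning a sublattice of finite index $d$, with
$\sum n_i\alpha_i=0$ for coprime $n_i>0$.  Then the leading singularity of
the average is
\[
\sum_{z\text{ pinched}}\frac{\Delta'(z)}{d\,(1-\prod c_i^{n_i})},
\]
where $\Delta'$ is $\Delta$ without its $r+1$ singular factors.
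\end{lem}

\begin{proof}
All but finitely many factors are holomorphic on a large region, and can be
absorbed in $F$.  If some of the remaining denominators have no common zero
at the given parameters, the Nullstellensatz lets us split $\Delta$ into
terms each lacking one of them, with coefficients regular nearby.  We may
thus assume that the denominators of each term have a common zero.  If
their $\alpha_i$ lie in an open half-space, each monomial of the numerator
contributes a finite sum, and the average is regular.  Otherwise they are
the $r+1$ denominators of a pinched point, and the claim follows by summing
a geometric series.
\end{proof}

\begin{thm}\label{thm:triality}
The integral $J_M$ is invariant under
$m_a\mapsto\sqrt{m_1m_2m_3m_4}/m_a$.
\end{thm}

\begin{rem}
For $M=2$ this is van de Bult's transformation \cite{vdB}, and for
$t_2=t_3$ it is a case of \cite[Thm.~3.22]{RainsK}.  We need $t_2$ and
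$t_3$ to be independent.
\end{rem}

The proof requires some geometry.  Fix $n,l\ge1$, and let
$Z_0\subset\C^2$ be the subscheme $s^n=w^l=0$.  Let ${\cal H}$ be the
Hilbert scheme of $nl$ points of $\C^2$.  Let ${\cal L}\to{\cal H}$ be the
projective scheme of submodules $L\subset{\cal O}_Z^2$ of length $nl$ on
which the ${\cal O}_Z$-valued determinant pairing vanishes.  The diagonal
torus of $SL_2$ and the scalings of $s$ and $w$ act on ${\cal L}$.  The
fixed points over $Z_0$ are the sums of a monomial ideal and its
annihilator, and are indexed by $0\le\lambda_1\le\dots\le\lambda_n\le l$.
We write the equivariant parameters as $t,q,u_1,u_2$, where
$t^{n-1}u_1u_2q^l=1$, and put
\[
X_\lambda=\sum_{1\le i\le n}(x_i+1/x_i),\qquad x_i=u_1t^{i-1}q^{\lambda_i}.
\]

\begin{lem}\label{lem:smooth}
Near the fibre over $Z_0$, the scheme ${\cal L}$ is smooth, and its points
with $Z$ reduced are dense.  The cotangent space at the fixed point
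$\lambda$ has character
\[
\frac{t\Lambda^2X_\lambda-S^2X_\lambda+(u_1+u_2)X_\lambda}{1-q}
\]
up to a summand depending only on $t$ and $q$.
\end{lem}

\begin{proof}
Work over a local Artin algebra $R$.  Every deformation $Z$ of $Z_0$ is cut
out by a monic polynomial $f\in R[[w]][s]$ lifting $s^n$ and an element
$g\in{\cal A}:=R[[w]][s]/(f)$ lifting $w^l$.  Conversely, any such pair
gives a deformation, and the map $(f,g)\mapsto Z$ is formally smooth.

Given $(f,g,L)$, let $V\subset{\cal A}^2$ be the preimage of $L$, with the
pairing $g^{-1}\det$.  Taking the coefficient of $s^{n-1}$ makes $V$ a free
$R[[w]]$-module of rank $2n$ with an alternating form, which is unimodular
by a count of lengths.  It carries the self-adjoint operator $s$ and the
two vectors $Q_a=ge_a$.  Conversely, take any such triple $(s,Q_1,Q_2)$
lifting one that arises from a point over $Z_0$.  Let $f$ be the pfaffian
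characteristic polynomial of $s$, lift the form to an ${\cal A}$-bilinear
one, and put $g=(Q_1,Q_2)$.  The $Q_a$ define $\iota:{\cal A}^2\to V$,
whose adjoint satisfies $\iota^*\iota=g$, and we take
$L=\iota^*V/g{\cal A}^2\cong V/\iota{\cal A}^2$.  The two constructions are
mutually inverse.

Triples $(s,Q_1,Q_2)$ are arcs in a vector space, taken modulo
$Sp(2n,R[[w]])$, which acts freely.  They are therefore unobstructed, and
${\cal L}$ is smooth.  Their cotangent space has the displayed character,
and the choice of $(f,g)$ accounts for the extra summand.

Lastly, $\det\iota$ is the resultant of $f$ and $g$, up to sign.  As a
polynomial in $(s,Q_1,Q_2)$ it is reduced: it has no factor involving $s$
alone, and when $f$ has distinct roots it is a product of $n$ distinct
$2\times2$ determinants.  Truncate the arc and translate it by a small
generic constant.  It then meets $\det\iota=0$ transversally, so that $Z$
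becomes reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triality}]
Put $u_a=\sqrt{t_1t_2}\,m_a$, and let $T$ be the alphabet in
\eqref{eq:gust}.  Then
\[
J_{2n}=\oint_{Sp(2n)}\Omega\Bigl[\frac{(1-t_3)(T-p\bar T/t_3)}{1-p}\Bigr].
\]
Write $u_{1,2}=\alpha b^{\pm1}$ and $u_{3,4}=\delta c^{\pm1}$.  Up to a
permutation of the $u_a$, the claim is that $J_{2n}$ is symmetric in $b$
and $c$.

Fix $q,t,u_a$, and expand in $t_2,t_3$, with $p=tt_2t_3/q$.  Each
coefficient is a rational function times the product \eqref{eq:gust}.  That
product is symmetric in $b$ and $c$, and has a simple pole along
$t^{n-1}\alpha^2q^l=1$ for every $l\ge1$.  These hypersurfaces are Zariski
dense, so it suffices to show that the residue of $J_{2n}$ along each of
them is symmetric.

At a generic point of such a hypersurface, a nonnegative relation must come
from a chain of poles leading from $u_1$ through all $n$ variables to
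$1/u_2$.  By Lemma \ref{lem:pinch}, the residue is thus the sum of the
integrand over $X=X_\lambda$.  Let ${\cal X}$ be the total space of the
bundle $L\otimes\C^2$ over ${\cal L}$.  Since
$L\cong V/\iota{\cal A}^2$, the torus action extends to ${\cal X}$ in such
a way that the dual of the fibre at $\lambda$ has character
\[
\frac{(u_3+u_4)(X_\lambda-X_*)}{1-q},\qquad
X_*=(1/u_1+1/u_2)\sum_{0\le i<n}t^{-i}.
\]
Hence $T(X_\lambda)$ differs from the cotangent character $T_\lambda$ of
${\cal X}$ by a term which is independent of $\lambda$ and symmetric in $b$
and $c$.  It remains to prove the symmetry of
\begin{equation}\label{eq:genus}
\sum_\lambda\frac{\theta(t_3T_\lambda;p)}{\theta(T_\lambda;p)}.
\end{equation}

The variety ${\cal X}$ maps properly to the total space ${\cal Y}$ of
${\cal O}_Z\otimes\C^2\otimes\C^2$ over ${\cal H}$.  Exchanging the two
factors $\C^2$, and thus $b$ and $c$, gives a second map
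${\cal X}'\to{\cal Y}$.  Over a reduced $Z$, these are the products of the
two small resolutions of the cone of singular $2\times2$ matrices.  After
shrinking ${\cal H}$, Lemma \ref{lem:smooth} thus shows that ${\cal X}$ and
${\cal X}'$ are smooth and birational over ${\cal Y}$.

The determinant of $T_\lambda$ is independent of $\lambda$, because the
Dynkin indices in $T$ add up to $(2n-2)-(2n+2)+4=0$.  So the canonical
bundle has degree 0 on every invariant curve over the point
$(Z_0,0)\in{\cal Y}$, and hence on every curve over that point.  By the
negativity lemma \cite[Lemma 3.39]{KM}, the canonical divisors of
${\cal X}$ and ${\cal X}'$ have the same pullback to a common resolution,
over an invariant neighbourhood of $(Z_0,0)$.  In this situation, the
change of variables theorem of Borisov and Libgober \cite{BL}, in its
equivariant form \cite{Waelder}, states that the elliptic classes of
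${\cal X}$ and ${\cal X}'$ have the same pushforward to ${\cal Y}$.  The
localizations of these pushforwards at the isolated fixed point $(Z_0,0)$
are, up to a common factor, \eqref{eq:genus} and its image under
$b\leftrightarrow c$.
\end{proof}

\begin{rem}
This way of obtaining theta function identities from birational geometry is
developed in \cite{MW}.  The interpretation of residues of an index in
terms of vortices is due to Gaiotto, Rastelli and Razamat \cite{GRR}.
\end{rem}

\begin{cor}\label{cor:triality}
Each $H^J_k$ is invariant under $m_a\mapsto\sqrt{m_1m_2m_3m_4}/m_a$.
\end{cor}

\begin{proof}
A fixed coefficient of $F^J_j(M)$ has $t$-adic order at least $jM/2-O(1)$,
uniformly in $j$.  By Propositions \ref{prop:murthy} and \ref{prop:giants},
the sequence $J_M$ therefore determines $J_\infty$ and then each $H_k^J$.
\end{proof}

\section{Discrete limits}

Our next goal is to show that $H^+_k=H^-_k$.  For odd $k$, the first is an
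empty sum, and the second vanishes because its integrand is odd under
negation of the eigenvalues.  So let $k=2n>0$.  Fix a primitive $k$th root
of unity $\zeta$ (with a square root) and a positive multiple $e$ of 6.  We
study the limit $q\to\zeta t_2^{-e}$, with $p$, $\tau$ small and generic
and $t_3=pq\tau/t_2$.

Consider the alphabets
\[
Y=\sum_{i\bmod k}\zeta^it_2^{\lambda_i},\qquad
\lambda_{-i}=-\lambda_i,\qquad\lambda_{i+1}-\lambda_i\ge-e,
\]
of the following three types:
\[
{\cal P}_2:\ i,\lambda_i\in\tfrac12+\Z;\qquad
{\cal P}_3:\ i\in\tfrac12+\Z,\ \lambda_i\in\Z;\qquad
{\cal P}_4:\ i,\lambda_i\in\Z.
\]
When colours are in use, $\zeta^it_2^{\lambda_i}$ has colour $\lambda_i$.
We have $\det Y=-1$ on ${\cal P}_4$ and $\det Y=1$ otherwise.  Let
$Y^\circ\in{\cal P}_3$ be the alphabet with $\lambda=0$.

\begin{lem}\label{lem:res}
The limit of $(1-q^kt_2^{ek})H_k$ is half the sum of the values of its
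integrand (with trivial monomials omitted from $\Omega$, as always).  The
sum is over ${\cal P}_2$ for $H^+_k$, over ${\cal P}_3\cup{\cal P}_4$ for
$H^-_k$, and over all three sets for $H^J_k$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:pinch}.  Poles involving $p$ or $\tau$ cannot take
part in a pinch.  The others have the form $y'=qt_2^ry$, with $r\ge0$ and
$y,y'\in Y$; draw these as edges $y\to y'$.  A nonnegative relation,
together with its image under inversion, contains a directed cycle, and the
length of a cycle must be divisible by $k$.  The cycle therefore passes
through all of $Y$, and there are no other edges.  As $Y=\bar Y$, it
follows that $Y$ is of one of the three types; the colours are as stated
because $3\mid e$.

An edge $1/y\to y$ is present in $E^J$ for all $r$, and in $E^\epsilon$
exactly when $\epsilon(-1)^r=-1$.  Since $e$ is even, this selects
${\cal P}_2$ for $\epsilon=1$ and ${\cal P}_3$ for $\epsilon=-1$.  The set
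${\cal P}_4$ occurs on the nonidentity components of the orthogonal groups.

For ${\cal P}_2$ and ${\cal P}_3$ we have $d=2$ and
$\prod c_i^{n_i}=q^kt_2^{ek}$, which gives the factor $1/2$.  For
${\cal P}_4$ we have $d=1$ and $\prod c_i^{n_i}=-q^nt_2^{en}$, which gives
2.  However, the component has mass $1/2$, and its Weyl density lacks the
factor 2 contributed to $\Omega$ by $[-1]\in\Lambda^2Y$.  The result is
again $1/2$.
\end{proof}

We now define the summands which the three integrals have in common.  They
are meromorphic functions of $x,p\in\C^*$ and $0<|h|<1$.  Let
\[
\phi(u)=\frac{\theta(u,pqu;h^2)}{u\,\theta(phu,qhu;h^2)},\qquad
\chi(u)=\prod_{0\le i<k}\theta(\zeta^iu,p\zeta^iu;h^2)^{(-1)^i}.
\]
Both are invariant under $u\mapsto h^2u$.  Take variables
$\eta_i=1/\eta_{-i}$ near $\zeta^i$, put $Y=\sum\eta_ix^{\lambda_i}$ and
$Y'=\sum\eta_i$, and let $\sigma$ be a symbol with $\sigma^2=1$.  Then
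\[
W(x,\sigma)=\frac{\Lambda^2Y-\Lambda^2Y'+\sigma(S^2Y-S^2Y')}{1-x}
\]
is a Laurent polynomial in $x$, its coefficients add up to 0, and
$\bar W=-xW$.  Define $\Phi_Y(x,h,p)$ to be the value at $\eta_i=\zeta^i$,
$q=\zeta x^{-e}$ of
\begin{equation}\label{eq:Phi}
\prod_{u\in W(x,h)}\phi(u),
\end{equation}
multiplied, if $Y\in{\cal P}_4$, by
$\prod_{1\le r\le e}\chi(x^{-r})/\chi(hx^{-r})$.  The following proof
shows that this value is finite.

\begin{lem}\label{lem:terms}
For the alphabets $Y$ of Lemma \ref{lem:res}, at $q=\zeta t_2^{-e}$,
\begin{align*}
\Omega[E^J(Y)]&=\Omega[E^J(Y^\circ)]\,\Phi_Y(t_2,t_3,p)
\prod_i\zeta^{4i\lambda_i}t_2^{2\lambda_i^2},\\
\varpi^\epsilon(Y)\,\Omega_0[E^\epsilon(Y)]
&=\varpi^-(Y^\circ)\,\Omega_0[E^-(Y^\circ)]\,\Phi_Y(t_2/t_3,t_3^3,p)\,\det Y.
\end{align*}
\end{lem}

\begin{proof}
First keep $q$ and $\eta_i$ generic, and compare
$Y=\sum\eta_it_2^{\lambda_i}$ with $Y'$.  The factors which become singular
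are $1-qt_2^e\eta_i/\eta_{i+1}$ for both, so the ratio may be specialized
afterwards.

For the first formula let $m=1$ and $W=W(t_2,\sigma)$; for the second let
$m=3$ and $W=W(\sigma t_2,\sigma)$.  Combine the colour and the parity in
$\sigma$ to a degree in $\Z/2m$, such that $z=\sigma t_3$ has degree 1 and
$\sigma$ has degree $m$.  Put $D=(1-\sigma p)(1-\sigma q)W$.  Then $z\bar D$
equals $-\sigma\tau D$ for $m=1$, and $-\tau D$ for $m=3$.  By setting
$\sigma=\pm1$, we find that $E^J(Y)-E^J(Y')$, respectively
$E^\epsilon(Y)_0-E^-(Y')_0$, is the part of degree 0 of
\begin{equation}\label{eq:D}
-\frac{D+z\bar D}{1-z}.
\end{equation}
(For $m=3$, use $(-1)^{2\lambda_i}=-\epsilon$.)  Thus, with $h=t_3^m$, a
monomial $d$ of $D$ contributes $\theta(dz^r;h^2)$, where $0\le r<2m$ is
chosen to make the degree 0, and $\sigma$ is then set to 1.

For a monomial $u$ of $W$, choose $0\le r<m$ so that $u'=uz^r$ has degree 0
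or $m$.  With $\gamma=\sqrt{pq/h}$, the four corresponding monomials of $D$
contribute
\[
\frac{\theta(u',pqu';h^2)}{\theta(phu',qhu';h^2)}
=\frac{\gamma u'}{\gamma}\,\phi(u')
\quad\text{or}\quad
\frac{\theta(hu',pqhu';h^2)}{\theta(pu',qu';h^2)}
=\frac{(\gamma u')^{-1}}{\gamma}\,\phi(hu'),
\]
respectively.  Modulo powers of $h^2$, the arguments of $\phi$ are those in
\eqref{eq:Phi}, with $x=t_2$ if $m=1$ and $x=t_2/t_3$ if $m=3$.  Moreover
\eqref{eq:Phi} is invariant under $q\mapsto h^2q$, which multiplies $\phi$
by $h/p$.  As $6\mid e$, we may thus replace $q=\zeta t_2^{-e}$ by
$\zeta x^{-e}$.

It remains to collect the monomials.  The factors $1/\gamma$ cancel.  Since
$u$ and $\sigma u$ give reciprocal factors $(\gamma u')^{\pm1}$, the
product depends only on
$W(x,-1)=\sum_i\eta_i^2(1-x^{2\lambda_i})/(1-x)$.  It is therefore
$\prod_i\pi(2\lambda_i;\gamma\eta_i^2)$, where $\pi(0;g)=1$ and
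$\pi(L+1;g)/\pi(L;g)$ is the factor belonging to the exponent $L$.  For
$m=1$ this factor is $gt_2^L$, and we get
$\prod\eta_i^{4\lambda_i}t_2^{2\lambda_i^2}$ as claimed.  For $m=3$ and
$L\equiv0,1,\dots,5$ modulo 6, the factor is
\[
gt_2^L,\quad(gt_2^Lt_3^2)^{-1},\quad(gt_2^Lt_3)^{-1},\quad
(gt_2^L)^{-1},\quad gt_2^Lt_3^2,\quad gt_2^Lt_3.
\]
For a pair of eigenvalues $y^{\pm1}$, $y=\eta t_2^{L/2}$, this gives
\[
\begin{array}{c|cccc}
L\bmod6&0&1&2&3\\\hline
\epsilon&-1&1&-1&1\\
\text{colour of }y&0&2&1&0\\
\pi(L;\gamma\eta^2)\,\pi(-L;\gamma\eta^{-2})&
1&ty^4/pq&t^2y^4/(pq)^3&t^3/(pq)^4
\end{array}
\]
and the other two residues follow by inverting $y$.  In each column the
last entry is exactly the contribution of the pair to
$\varpi^-(Y')/\varpi^\epsilon(Y)$.  This proves the lemma for ${\cal P}_2$
and ${\cal P}_3$, where $Y'$ specializes to $Y^\circ$.

For ${\cal P}_4$ we must also compare $Y'=\sum_{0\le i<k}[\zeta^i]$ with
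$Y^\circ$.  They have the same square, and $\psi^2Y'-\psi^2Y^\circ=2R$,
where $R=\sum_{0\le i<k}(-1)^i[\zeta^i]$.  Since $qR=-t_2^{-e}R$, the
difference of the exponents is again of the form \eqref{eq:D}, now with
\[
D=(1+p)(1-\sigma)R\sum_{1\le r\le e}t_2^{-r},
\]
and $t_2$ replaced by $\sigma t_2$ if $m=3$.  This gives the product of
values of $\chi$, while $\varpi^-(Y')=-\varpi^-(Y^\circ)$.
\end{proof}

\begin{thm}\label{thm:three}
The sums $\Sigma_r=\sum_{Y\in{\cal P}_r}\Phi_Y(x,h,p)$ satisfy
$\Sigma_2=\Sigma_3-\Sigma_4$.
\end{thm}

\begin{proof}
Compute the residue of $H^J_k$, with $x=t_2$, $h=t_3$.  By quasiperiodicity,
the value of $\prod_a\theta(\sqrt x\,m_aY;x)$ is
$\prod_i\zeta^{-4i\lambda_i}x^{-2\lambda_i^2}$ times
\[
\prod_ax^{k/8}m_a^{-k/2}\theta(-m_a^k;x^k),\qquad
\prod_a\theta(-x^{k/2}m_a^k;x^k),\qquad
\prod_a\theta(x^{k/2}m_a^k;x^k)
\]
on ${\cal P}_2$, ${\cal P}_3$, ${\cal P}_4$ respectively.  By Lemmas
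\ref{lem:res} and \ref{lem:terms} and the triple product identity, the
residue is therefore a nonzero multiple, independent of the $m_a$, of
\[
\Sigma_2\sum_{\nu\in(\frac12+\Z)^4}x^{k|\nu|^2/2}m^{k\nu}
+\sum_{\nu\in\Z^4}\bigl(\Sigma_3+(-1)^{|\nu|^2}\Sigma_4\bigr)
x^{k|\nu|^2/2}m^{k\nu}.
\]
By Corollary \ref{cor:triality}, the coefficients for $\nu=(1,0,0,0)$ and
$\nu=(-\frac12,\frac12,\frac12,\frac12)$ agree.  This gives the identity on
an open set, and it follows in general by analytic continuation.
\end{proof}

\begin{thm}\label{thm:giants}
For all $k$, $H_k^+=H_k^-$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:res} and \ref{lem:terms} and Theorem \ref{thm:three},
the difference $H^+_k-H^-_k$ has no pole along $q=\zeta t_2^{-e}$, for any
positive multiple $e$ of 6.  Put $Q=t_2^3$ and
\[
P=\prod_{0\le i<n}
\frac{(q^{n+i};Q)}{(q^{i+1},-q^i,-q^{i+1};Q)\,(q^{2i+1};Q^2)^2}.
\]
This does have a pole along each of those curves, coming from $(-q^n;Q)$.
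It thus suffices to show that, on expanding in $p$ and $\tau$ with
$t_3=pq\tau/t_2$, every coefficient of $H_k^\pm$ is $P$ times a rational
function of $q$ and $t_2$.

Each coefficient is a sum of integrals of Laurent polynomials against
\[
\Omega_0\Bigl[-\frac{1-q}{2(1-t_2)}Y^2
-\epsilon\frac{1+q}{2(1+t_2)}\psi^2Y\Bigr].
\]
Suppose first that $k_1=0$.  This is then the density of \eqref{eq:gust},
with $(q,t)$ replaced by $(Q,q)$.  The parameters $u_a$ are
$\pm\sqrt Q,\pm\sqrt{qQ}$ on $Sp(k)$, and $\pm1,\pm\sqrt q$ on $SO(k)$.  On
the other component of $O(k)$ there are $n-1$ variables, the parameters are
$\pm q,\pm\sqrt q$, and there is an extra factor
\[
\frac{(-Q;Q)\,(Q;Q^2)^2}{(-q;Q)\,(q;Q^2)^2}.
\]
In all three cases \eqref{eq:gust} gives $P$ times a rational function; in
the last we use $(-Q;Q)(Q;Q^2)=1$.

For general $k_1$, substitute $y\mapsto t_2y$ in $Y_1$ and return the
contour to the unit torus, crossing no poles.  The density becomes that for
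$k_1=0$, with finitely many factors $1-y^\alpha$ and
$(1-qy^\alpha)^{-1}$ removed, for distinct positive roots $\alpha$.  The
insertion thus has at most simple poles along the reflecting divisors.  Its
symmetrization is a Laurent polynomial, and we are back in the previous
case.
\end{proof}

\section{Tropical inequalities}

It remains to pass from Theorem \ref{thm:giants} to finite rank.  A
\emph{weighting} is an injective homomorphism $v$ from the monomials in
$t_1,t_2,t_3,q$ (with half-integer exponents) to $\R$, which is positive on
$t_1,t_2,t_3,p,q$.  The formal series having finitely many terms below each
weight form a valued field, which contains every $F^\pm_j(M)$.  If
$v(u_a)=\xi_a$ and $E_0=\sum n_mm$, then the generic valuation of the
integrand of \eqref{eq:F} is
\[
S(\xi)=v(\omega(U))+\sum_mn_m\,(-v(m))_+,
\]
where $x_+=\max(x,0)$.  Put $\ell(\xi)=\sum_a\xi_a$; then
$S(\xi)-M\ell(\xi)$ is independent of $M$.

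Imposing equations $m=1$, for monomials $m$ of $E_0$, divides the variables
into blocks.  On a \emph{free} block we have $u_a=m_ay^{\pm1}$, with $y$
one of its variables, and on a \emph{pinned} block $u_a=\pm\sqrt{m_a}$.
Here the $m_a$ are monomials in the parameters with integer exponents, and
the equations respect colours.  The \emph{charge} of a free block is the
sum of its exponents $\pm1$.  We call $\xi$ \emph{admissible} if it is the
valuation of a point of such a locus, its sum over each block is
nonnegative, and $|\xi_a|\le\ell(\xi)$ for all $a$.  We call it
\emph{balanced} if moreover every free block has charge 0.

\begin{lem}\label{lem:expand}
Fix $v$, $j$, and a generic $\rho>0$.  For all even $M\ge4$,
\[
F^\epsilon_j(M)=\sum_{v(\mu)<\rho}c_{j,\mu}^\epsilon(M)\,\mu^M+R(M),
\]
where $\mu$ runs over finitely many monomials and the $c^\epsilon_{j,\mu}$
are polynomials in $M$.  The term indexed by $\mu$ has valuation at least
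$\inf S(\xi)$, taken over balanced $\xi$ with $\ell(\xi)=v(\mu)$.  The
remainder has valuation at least $\inf S(\xi)$, taken over admissible $\xi$
with $\ell(\xi)=\rho$.
\end{lem}

\begin{proof}
The integral is the constant term of the Laurent expansion at a generic
small positive $\xi$.  As long as some free block has nonzero charge, move
its variable $y$ in the direction which increases $\ell$, stopping when
$\ell=\rho$.  Each pole crossed gives a residue, in which the block is
pinned or joined to another, and we repeat the process with that residue.
A move increases the sum over the block by at least the displacement of
each of its variables, so $\xi$ remains admissible.  The process ends with
finitely many terms.  Each either has $\ell=\rho$ or is balanced, and in
the latter case $\prod u_a=\pm\mu$ is constant.

A residue at a multiple pole is computed by differentiating.  This
multiplies by polynomials in $M$ and by factors $m/(1-m)$, whose generic
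valuation is nonnegative everywhere.  The vanishing factors which are
removed contribute 0 to $S$.  So every term has generic valuation at least
$S(\xi)$, and the same bound holds for its constant term.
\end{proof}

Since $v(R(M))\ge\rho M-O(1)$, the coefficients do not depend on $\rho$.
Furthermore
\begin{equation}\label{eq:jbound}
c^\epsilon_{j,\mu}\ne0\quad\text{implies}\quad
v(\mu)\ge\tfrac j2\min_iv(t_i).
\end{equation}
Indeed, the factor $\prod u_a^M$ in \eqref{eq:F} has to be cancelled by at
least $jM/2-O(1)$ monomials $m/u_au_b$ with $m\ne1$.  Those with $m=p$ or
$m=q$ occur only in the numerator, and all others involve some $t_i$.

\begin{lem}\label{lem:indep}
For any finite linear combination $a(M)$ of the $F^\pm_j(M)$, the degree in
$M$ of the coefficient of $\mu^M$ does not depend on $v$.  In particular,
neither does its vanishing.
\end{lem}

\begin{proof}
Take two weightings, let $d\ge0$ be the larger of the two degrees, and take
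$\rho$ above both weights of $\mu$.  Let $T$ be the shift $M\mapsto M+2$.
Apply
\[
(T-1)^d\prod_\nu(T-\nu^2/\mu^2)^r
\]
to $\mu^{-M}a(M)$, where $\nu$ runs over the other exponents of either
expansion and $r$ is large.  In each valued field, the result converges as
$M\to\infty$ to a nonzero multiple of the coefficient of $M^d\mu^M$.  Both
limits are coefficientwise limits of the same sequence, so they agree.
\end{proof}

The two inequalities we need concern opposite extremes of the weighting.
For the first, let $\deg$ be the total degree in $t_2,t_3,p,q$.  Fix a
weighting $b$ with $b(t_1)=1$, and put $v_\delta=\deg+\delta b$, which is a
weighting for all but countably many $\delta>0$.

\begin{lem}\label{lem:ineq1}
For $v=v_\delta$ and fixed $j$, as $\delta\to0$,
\[
S(\xi)-M\ell(\xi)=\frac{\ell(\xi)^2}{3\delta}+O(1),
\]
uniformly for bounded $\xi$.
\end{lem}

\begin{proof}
As $r\ge0$ runs over a residue class modulo 3, and for bounded $x$,
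\[
\sum_r(x-r\delta)_+=\frac{x_+^2}{6\delta}+O(1),\qquad
\sum_r(-1)^r(x-r\delta)_+=O(1).
\]
Summing over powers of $t_1$, the second estimate shows that the term of
$E$ containing $\kappa'$ contributes $O(1)$.  The coefficients of
$(1-t_1)\kappa$ in each positive degree add up to 0, and a monomial of
degree $d$ has weight $d+O(\delta)$.  So by the first estimate only the
constant term of $(1-t_1)\kappa$ matters.  Let $(s,x)$ and $(s',x')$ run
over the $2j$ pairs $\pm(1,\xi_a)$.  The term containing $\kappa$ then
contributes, up to $O(1)$,
\[
\frac1{12\delta}\sum ss'(-x-x')_+^2
=\frac1{24\delta}\sum ss'(x+x')^2
=\frac{\ell(\xi)^2}{3\delta}.\qedhere
\]
\end{proof}

For the second, let $v_*$ be the degenerate weighting with $v_*(t_i)=1$,
$v_*(p)=3$, $v_*(q)=0$.

\begin{lem}\label{lem:ineq2}
Fix $j$ and $M$, and let $v\to v_*$.  Then, uniformly for bounded
$\ell(\xi)$,
\begin{align*}
S(\xi)&\ge(M-3)\ell(\xi)-o(1)&&\text{if $\xi$ is balanced,}\\
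S(\xi)&\ge(M-3)\ell(\xi)-27j/8-o(1)&&\text{if $\xi$ is admissible.}
\end{align*}
\end{lem}

\begin{proof}
Only finitely many monomials of $E$ are involved, so by continuity we may
compute at $v_*$.  The term containing $\kappa$ contributes 0, because of
the factor $1-q$.  As far as weights and colours are concerned, $\kappa'$
is
\[
\frac{2(1+t^3)}{(1+t)^3}=\sum_{r\ge0}a_rt^r,\qquad
a_0=2,\quad a_r=6r(-1)^r\ \ (r>0).
\]
A variable of colour $c$ and valuation $\xi$ therefore contributes
\[
N_c\xi-v_*(\det X_c)
+\frac\epsilon2\sum_{r\equiv2c}a_r(2\xi-r)_+
-\frac\epsilon2\sum_{r\equiv-2c}a_r(-2\xi-r)_+,
\]
with congruences modulo 3.  We claim that this equals
\begin{equation}\label{eq:onebody}
\bigl(M+\tfrac32+\epsilon\alpha(z)\bigr)\xi+\epsilon\beta(z),
\qquad z=2\xi-2c,
\end{equation}
where $\alpha$ and $\beta$ have period 6 and are given for $|z|\le3$ by
\[
\alpha(z)=3|z|-\tfrac92,\qquad\beta(z)=\tfrac32z(3-|z|).
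\]
Indeed, since $\beta'=-\alpha$, both expressions are piecewise linear in
$2\xi$, and the slope of each changes by $3\epsilon r(-1)^r$ at every
integer $r\equiv2c$.  For small $\xi>0$, both are $(M+\frac32)\xi$ plus
$\epsilon$ times
\[
\tfrac92\xi,\qquad-\tfrac32\xi-3,\qquad-\tfrac32\xi+3,
\]
for $c=0,1,2$ respectively.

Now $v_*$ is congruent to the colour modulo 3 on monomials with integer
exponents.  So on a free block the values of $z$ agree modulo 6, up to the
signs in $u_a=m_ay^{\pm1}$.  On a pinned block they are all 0 or all 3
modulo 6.  In either case the even function $\alpha$ is constant on the
block, and we have $|\alpha|\le9/2$ and $\sum\xi_a\ge0$ there.  The odd
function $\beta$ is bounded by $27/8$, and its sum vanishes over a pinned
block or a block of charge 0.  Summing \eqref{eq:onebody} gives both
inequalities.
\end{proof}

\begin{rem}
Up to sign, $\beta(z)$ is $\frac{27}2\vartheta(z/3)$, where $\vartheta$ is
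the function appearing in the generalized triangle inequalities of
\cite{RainsL}.  The slope $M-3$ is positive precisely when $N\ge7$.
\end{rem}

Put $c_\mu=\sum_j(c^+_{j,\mu}-c^-_{j,\mu})$.  By \eqref{eq:jbound} and Lemma
\ref{lem:indep}, the sum is over a finite set of $j$ independent of $v$.
Also put $a_K(M)=\sum_{j\le K}(F_j^+(M)-F_j^-(M))$.

\begin{prop}\label{prop:vanish}
We have $c_\mu=0$ for every $\mu$.
\end{prop}

\begin{proof}
Suppose not.  The set of $\mu$ with $c_\mu\ne0$ is independent of $v$.  For
every $v$, its elements have positive weight, and only finitely many lie
below any bound.  In particular they have $\deg\mu\in\frac12\Z_{\ge0}$.
Choose $\mu$ in this set with $(\deg\mu,b(\mu))$ lexicographically least.
For all small $\delta$, it is then the unique element of least weight for
$v_\delta$.

If $\deg\mu=0$, we can take $\rho=O(\delta)$ in Lemma \ref{lem:expand}.
The only poles crossed then involve no parameter but $t$, so
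$\mu=t^{k/2}$ for some $k$.  Comparison with Proposition \ref{prop:giants}
gives $c_\mu=H_k^+-H_k^-$, which vanishes by Theorem \ref{thm:giants}.

So $\deg\mu>0$.  Let $cM^d$ be the leading term of $c_\mu$.  Given small
$\delta$, for all large $K$ the sequence $(T-1)^d\mu^{-M}a_K(M)$ converges
for $v_\delta$ to $2^dd!\,c$.  Thus $c$ is the same nonzero formal series
for all small $\delta$, and $v_\delta(c)$ is bounded above as
$\delta\to0$.  But Lemmas \ref{lem:expand} and \ref{lem:ineq1} give
$v_\delta(c)\ge(\deg\mu)^2/3\delta-O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $M\ge4$.  By Proposition \ref{prop:vanish}, an exponent $\mu$ can occur
in the expansion of $a_K$ only if it also occurs in some $F_j^\pm$ with
$j>K$.  By \eqref{eq:jbound}, it then satisfies
$v(\mu)\ge\frac K2\min_iv(t_i)$.  Take $\rho>4K$, and take $v$ sufficiently
close to $v_*$.  Since $M-3\ge1$, Lemmas \ref{lem:expand} and
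\ref{lem:ineq2} give
\[
v(a_K(M))\ge K/2-1.
\]
Hence $a_K(M)$ contains only monomials $m$ with $v_*(m)\ge K/2-1$, and so
tends to 0 coefficientwise as $K\to\infty$.  By Proposition
\ref{prop:murthy}, $I_M^+$ and $I_M^-$ have the same series expansion.
These expansions converge on the domain of the theorem, and the result
follows.
\end{proof}

\begin{rem}
The theories of \cite{GHW} also have a discrete baryonic symmetry of order
3, whose fugacity multiplies $\det X_1$ by the same cube root of unity in
both integrals.  This multiplies $\varpi^+$ and $\varpi^-$ by the same
factor, since $k_0-k_1\equiv k$ modulo 3, and has no effect on the
estimates.  So Theorem \ref{thm:main} remains true with this fugacity
included.
\end{rem}

\end{document}
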